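\documentclass[notitlepage,a4paper,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\vd}{\dot\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Birkhoff theorem for proper Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Finsler gravity, the Jebsen-Birkhoff theorem is known for Ricci-flat spacetimes of Berwald type. We study the full action-based vacuum equation, Landsberg terms included, with no assumption on the connection or on its curvature. We prove that every asymptotically flat solution which is smooth up to its light cones is Lorentzian to all orders in $1/r$, and that it is exactly Lorentzian if it is analytic at infinity. No symmetry is needed, and the spacetime may radiate. In spherical symmetry, it follows that the Schwarzschild spacetimes are the only such analytic solutions. The main step is to show that the linearized equation has the same plane waves and static multipoles as general relativity.
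\end{abstract}

\maketitle

\section{Asymptotically flat Finsler gravity}

A theory of gravity is usually first tested on the field outside an isolated body. In general relativity, the Jebsen-Birkhoff theorem fixes this field for a spherical body: it is the Schwarzschild metric, however the body moves radially \cite{HE}.

Finsler gravity replaces the metric by a point particle Lagrangian $L(x,v)$ that need not be quadratic in the velocity $v$. Its action and its scalar field equation were introduced by Pfeifer and Wohlfarth \cite{PW}. They were derived again in \cite{HPV} as the variational completion of Rutz's equation $\Ric=0$ \cite{Rutz}, and they couple directly to kinetic gases \cite{gas}. The theory has one unknown for every direction at every point, so one might expect many new vacuum fields around a star or a black hole. Corrections to the Schwarzschild geometry have been sought since \cite{Rutz,PW}.

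The rigorous results on this question concern spacetimes for which the Landsberg terms of the field equation vanish. Voicu, Pfeifer and Cheraghchi \cite{VPC} proved that a Ricci-flat, spherically symmetric Berwald spacetime is flat or Schwarzschild. Javaloyes, S\'anchez and Villase\~nor \cite{JSV} showed that, if the mean Landsberg tensor vanishes and $L$ is \emph{proper} (smooth up to the light cones), then the vacuum equation is equivalent to $\Ric=0$. Pfeifer and Villase\~nor \cite{PV} recently weakened the regularity needed for this reduction, still without the Landsberg terms. Some regularity is necessary, since Voicu, Birla and Pfeifer \cite{VBP} found spherically symmetric Berwald vacuum solutions which are not Ricci-flat. For a general Finsler spacetime the equation is of sixth order in $L$, and no such reduction is known.

\bigskip

Here we treat the general equation. We find that a proper, asymptotically flat vacuum spacetime has no Finslerian terms at any order in $1/r$. If it is analytic at infinity, it is a vacuum solution of general relativity. This gives a Jebsen-Birkhoff theorem in which neither the Berwald property nor Ricci flatness is assumed.

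We work in four dimensions and in signature $(+,-,-,-)$. Coordinates on $TM$ are $(x^a,v^a)$, and we write $\partial_a=\partial/\partial x^a$, $\vd_a=\partial/\partial v^a$. In Cartesian coordinates we put $v=(\tau,y)\in\mathbb R\times\mathbb R^3$ and $\eta=\tau^2-|y|^2$. The open future cone of $\eta$ is $\cC$, and $\bar\cC$ is its closure with the origin removed.

\subsection{Finsler geometry of an isolated system}

A \emph{Finsler spacetime} is given by a bundle $\mathcal T\subset TM$ of connected open cones and a smooth, positive, 2-homogeneous function $L$ on $\mathcal T$. The function tends to zero on $\partial\mathcal T$, and $g_{ab}=\frac12\vd_a\vd_bL$ has Lorentzian signature. The spacetime is \emph{proper} if $L$ extends smoothly, with nondegenerate $g_{ab}$, across $\partial\mathcal T$ \cite{JSV}. We need the following objects on $\mathcal T$.
\begin{itemize}
\item The Cartan tensor $C_{abc}=\frac14\vd_a\vd_b\vd_cL$ and its trace $C_a=g^{bc}C_{abc}$. The Cartan tensor vanishes exactly when $L$ is quadratic in $v$, that is, Lorentzian.
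\item The spray $G^a=\frac14g^{ab}(v^c\partial_c\vd_bL-\partial_bL)$ and the Finsler-Ricci scalar
\begin{equation}
\Ric=2\partial_aG^a-v^b\partial_b\vd_aG^a+2G^b\vd_a\vd_bG^a-\vd_bG^a\,\vd_aG^b .
\end{equation}
For a Lorentzian metric, $\Ric=R_{ab}v^av^b$.
\item The mean Landsberg tensor $P_a=\nabla C_a$. Here $\nabla$ is the dynamical covariant derivative, and a bar will denote the horizontal Chern derivative.
\end{itemize}

To describe an isolated system, use coordinates $(t,\vec x)$ and set
\begin{equation}
r=|\vec x|,\qquad \omega=\vec x/r,\qquad u=t-\epsilon r,\qquad \epsilon\in\{0,1\}.
\end{equation}
The limit $r\to\infty$ at fixed $u$ leads to spatial infinity if $\epsilon=0$, and to future null infinity if $\epsilon=1$. We treat both cases together. A region $\{r>r_0,\ u<u_0\}$ of a proper Finsler spacetime, with $u_0\le\infty$, is an \emph{asymptotically flat end} if the following two conditions hold.
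\begin{enumerate}
\item[(A1)] There is a connected open cone $\mathcal U\supset\bar\cC$, with $\partial_t\in\mathcal T_x\subset\mathcal U$, such that $L$ extends to a smooth function of $(u,1/r,\omega,v)\in(-\infty,u_0)\times[0,1/r_0)\times S^2\times\mathcal U$. At $1/r=0$ it equals $\eta$. Thus there is an expansion
\begin{equation}\label{eq:exp}
L\sim\eta+\sum_{k\ge1}r^{-k}h_k(u,\omega,v),
\end{equation}
which may be differentiated term by term.
\item[(A2)] As $u\to-\infty$, each $h_k$ stays bounded and $\partial_uh_1$ tends to zero. Both statements hold with all derivatives, locally uniformly in $(\omega,v)$.
\end{enumerate}
Condition (A1) says that $L$ remains proper out to infinity. Condition (A2) says that the radiation dies out in the infinite past; it allows arbitrary time dependence at finite times. The end is \emph{analytic at infinity} if, for every fixed $(u,\omega)$, the function in (A1) is real analytic in $(1/r,v)$. No analyticity in time is required. The Schwarzschild and Kerr spacetimes have ends of this kind.

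\subsection{Finsler gravity and its linearization}

The vacuum equation of \cite{PW,HPV} is\footnote{We take the equation from \cite{HPV}, where the curvature scalar is $R=-\Ric$. The version displayed in \cite{VPC} has different coefficients in the Landsberg terms, which vanish in the case studied there.}
\begin{equation}\label{eq:vac}
\cW[L]:=Lg^{ab}\vd_a\vd_b\Ric-6\,\Ric+2Lg^{ab}\left(\vd_b\nabla P_a+P_{a|b}-P_aP_b\right)=0 .
\end{equation}
For a Lorentzian metric $g$ one has
\begin{equation}\label{eq:WLor}
\cW[g]=\left(2g^{cd}R_{cd}\,g_{ab}-6R_{ab}\right)v^av^b .
\end{equation}
This is quadratic in $v$, and it vanishes exactly when $R_{ab}=0$.

Introduce the flat operators
\begin{equation}
X=v^a\partial_a,\qquad D=\eta^{ab}\partial_a\vd_b,\qquad \Box=\eta^{ab}\partial_a\partial_b,\qquad T=\eta^{ab}\vd_a\vd_b .
\end{equation}
The linearization of $\cW$ at Minkowski space is $h\mapsto\frac14\eta\,\sE h$, where (see the Appendix)
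\begin{equation}\label{eq:E}
\sE=X^2T^2+4XDT+4D^2-4\Box T+\frac{12}{\eta}\Big(\Box-XD+\frac12X^2T\Big).
\end{equation}
The last bracket comes from the linearized Ricci scalar. It is the Fronsdal operator of higher spin theory, as observed by Tomasiello \cite{Tom}. For a real covector $\xi$, we let $\sE_\xi$ be the operator in $v$ obtained from $\sE$ by the substitution $\partial_a\to\xi_a$.

Let $\cH$ be the space of complex 2-homogeneous functions that are smooth on $\bar\cC$, and let $\cQ\subset\cH$ be the subspace of quadratic forms. The operator $\eta\sE_\xi$ preserves both spaces.

\section{Asymptotically flat vacuum solutions}

Our main result is the following.

\begin{theorem}[Absence of Finslerian hair]\label{thm:main}
Let a proper Finsler spacetime solve the vacuum equation \eqref{eq:vac} on an asymptotically flat end. Then every coefficient $h_k$ in \eqref{eq:exp} is quadratic in $v$ on $\bar\cC$, and the resulting series solves the vacuum Einstein equations to all orders in $1/r$. If the end is analytic at infinity, then on the whole end $L=g_{ab}(x)v^av^b$ for a Ricci-flat Lorentzian metric $g$.
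\end{theorem}

It has two direct consequences.

\begin{corollary}[Jebsen-Birkhoff theorem]\label{cor:JB}
Let a proper Finsler spacetime solve \eqref{eq:vac} on an asymptotically flat end which is analytic at infinity. If $L$ is invariant under the rotations of $\vec x$, then the end is locally isometric to a Schwarzschild spacetime, possibly of zero mass.
\end{corollary}

Indeed, $L$ is a spherically symmetric Ricci-flat Lorentzian metric, and the classical theorem applies \cite[Appendix B]{HE}.

\begin{corollary}
Let a connected proper Finsler spacetime be real analytic on $\mathcal T$ and solve \eqref{eq:vac}. If it has one asymptotically flat end which is analytic at infinity, then it is Lorentzian and Ricci-flat everywhere.
\end{corollary}

This holds because the Cartan tensor is analytic on the connected set $\mathcal T$ and vanishes on an open part of it.

Theorem \ref{thm:main} will be deduced from a statement about the linearized equation.

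\begin{theorem}[Linear rigidity]\label{thm:lin}
\begin{itemize}
\item[(i)] Let $\xi\ne0$ be a real covector. If $h\in\cH$ and $\eta\sE_\xi h\in\cQ$, then $h\in\cQ$.
\item[(ii)] Let $h(\vec x,v)$ be smooth on $(\mathbb R^3\setminus\{0\})\times\bar\cC$. Suppose that it is 2-homogeneous in $v$ and homogeneous of degree $-k$ in $\vec x$, for an integer $k\ge1$. If $\eta\sE h(\vec x,\cdot)\in\cQ$ for all $\vec x$, then $h(\vec x,\cdot)\in\cQ$ for all $\vec x$.
\end{itemize}
\end{theorem}

In particular, a plane wave of linearized Finsler gravity which is smooth up to the light cone is a plane wave of linearized general relativity. Up to diffeomorphisms, only the two usual polarizations occur.

The proof is organized as follows. After three lemmas, we prove (i) separately for timelike, null and spacelike $\xi$. The spacelike case is the hardest, and it also leads to (ii). We then return to the nonlinear equation.

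Several ideas are adapted from other work. Expansions in powers of $L$ at the light cone were used in \cite{JSV}. The obstruction that we meet at fourth order is analogous to those of conformal geometry \cite{GJMS}. Proving first that a solution has finite degree in spherical harmonics is a method of tensor tomography \cite{GK,PS}. The induction in powers of $1/r$ is in the spirit of \cite{GS}.

\subsection{Preliminary lemmas}

Expand $h\in\cH$ in spherical harmonics of $y/|y|$. The component $h_{(n)}$ of degree $n$ is a finite sum of functions
\begin{equation}\label{eq:mode}
\tau^{2-n}\,Y(y)\,H(w),\qquad w=\eta/\tau^2,\qquad H\in C^\infty[0,1],
\end{equation}
where $Y$ is a harmonic homogeneous polynomial of degree $n$. We say that $h$ has \emph{angular degree} at most $N$ if $h_{(n)}=0$ for $n>N$.

On a function $Y(y)F(\tau,\eta)$, let $\partial_\eta$ differentiate $F$ at fixed $\tau$, and put
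\begin{equation}\label{eq:R}
\sR=T^2+8\partial_\eta T+16\partial_\eta^2+\frac1\eta\left(6T-24\partial_\eta\right).
\end{equation}
For a purely spatial $\xi$, define $\delta(YF)=(\xi\cdot\nabla_yY)F$. Then $X=\xi\cdot y$, $\Box=-|\xi|^2$ and $D=2X\partial_\eta-\delta$. Substitution in \eqref{eq:E} gives
\begin{equation}\label{eq:split}
\sE_\xi=X^2\sR-4X\delta\Big(T+4\partial_\eta-\frac3\eta\Big)+4\delta^2+4|\xi|^2\Big(T-2\partial_\eta-\frac3\eta\Big).
\end{equation}
The operators $T$, $\partial_\eta$ and $\sR$ preserve $n$, the operator $\delta$ lowers it by one, and $X$ changes it by $\pm1$.

If $\varphi$ is homogeneous of degree $2-2j$, and neither $\varphi$ nor $T\varphi$ depends on the coordinate $\eta$, then
\begin{equation}\label{eq:Rpow}
\sR(\eta^j\varphi)=p(j)\,\eta^{j-2}\varphi+b(j)\,\eta^{j-1}T\varphi+\eta^jT^2\varphi,
\end{equation}
where
\begin{equation}\label{eq:pb}
p(j)=8j(j-4)(2j^2-8j+5),\qquad b(j)=6+8j(3-j).
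\end{equation}
For $j=0,1,2,3,4$ the values of $p$ are $0,24,96,24,0$. For $j=0,1,2,3$ the values of $b$ are $6,22,22,6$.

The first lemma deals with a single mode.

\begin{lemma}\label{lem:poly}
Let $h$ be of the form \eqref{eq:mode}. If $\eta\sR h$ is a constant multiple of $\tau^{-n}Y$, then $h\in\cQ$.
\end{lemma}

\begin{proof}
Put $a=2-n-2j$. By \eqref{eq:Rpow},
\begin{equation}\label{eq:Rode}
\eta\sR\left(\tau^{2-n}Yw^j\right)=\tau^{-n}Y\left[p(j)w^{j-1}+b(j)a(a-1)w^j+a(a-1)(a-2)(a-3)w^{j+1}\right].
\end{equation}
Replacing $j$ by $\theta=w\partial_w$, we obtain a fourth order differential equation for $H$ with polynomial right hand side. The coefficient of $\theta^4$ is $16(1-w)^2/w$, and that of $\theta^3$ vanishes at $w=1$. So the only singular points are $0,1,\infty$, and all are regular. The same is true of the homogeneous equation obtained by differentiating until the right hand side disappears.

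Near a regular singular point, every solution is a finite sum of powers times powers of the logarithm times holomorphic functions. A solution which is smooth up to that point is therefore holomorphic there. Hence $H$ is entire. It has polynomial growth, so it is a polynomial, say of degree $J$.

The coefficient of $w^{J+1}$ in the equation must vanish, which gives $2-n-2J\in\{0,1,2,3\}$. Thus $h$ is a combination of terms $\eta^j\tau^aY$ with $a\ge0$, and so it is a quadratic form.
\end{proof}

\medskip
The second lemma will control infinite sums of modes. Let $a_n>0$ with $a_n=\frac12+O(n^{-2})$, and let $\mu$ act on sequences by
\begin{equation}\label{eq:mu}
(\mu U)_n=a_nU_{n+1}+a_{n-1}U_{n-1}.
\end{equation}

\begin{lemma}\label{lem:rec}
Let $|\cdot|_n$, $n\ge n_0\ge1$, be norms on a vector space such that $|\cdot|_n\le C_0\max(i/n,n/i)^4|\cdot|_i$ for all $i,n$. Let $(W_n)_{n\ge n_0}$ be a sequence for which $|W_n|_n$ decreases faster than every power of $n$. Suppose that $(\mu^2W+\mu\kappa+\kappa')_n=0$ for $n\ge n_0+2$, where
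\begin{equation}\label{eq:kappa}
|\kappa_n|_n\le\frac{C_0}{n}|W_{n+1}|_{n+1},\qquad
|\kappa'_n|_n\le\frac{C_0}{n^2}\left(|W_n|_n+|W_{n+2}|_{n+2}\right).
\end{equation}
Then $W_n=0$ for all $n\ge n_0$.
\end{lemma}

\begin{proof}
Let $s>5$. The constants $C$ below do not depend on $s$. For a rapidly decreasing sequence $U$, iterate the identity
\[
U_n=\frac{(\mu U)_{n+1}}{a_n}-\frac{a_{n+1}}{a_n}U_{n+2}.
\]
The products of the ratios $a_{i+1}/a_i=1+O(i^{-2})$ are bounded, so $|U_n|_n\le C\sum_{i>n}(i/n)^4|(\mu U)_i|_i$. Therefore
\begin{equation}\label{eq:hardy}
|(\mu U)_i|_i\le Bi^{-s-1}\ \text{ for all }i>n
\quad\Longrightarrow\quad |U_n|_n\le\frac{CB}{s-4}\,n^{-s}.
\end{equation}
Now take $B=\sup_{n\ge n_0}n^s|W_n|_n<\infty$ and $Z=\mu W+\kappa$. Since $\mu Z=-\kappa'$, we get from \eqref{eq:hardy}, with $s+1$ in place of $s$, that $|Z_n|_n\le CBn^{-s-1}$ for $n>n_0$. Since $\mu W=Z-\kappa$, a second application gives $B\le CB/(s-4)$. For large $s$ this forces $B=0$.
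\end{proof}

\medskip
The third lemma supplies the bounds \eqref{eq:kappa}. On the hyperboloid $\eta=1$ write $|y|=S=\sinh\rho$, and put
\begin{equation}\label{eq:A}
\begin{gathered}
c=\coth\rho,\qquad q=S^{-2},\qquad \nu=(n-1)(n+2),\qquad V=\nu q,\\
Q=-\partial_\rho^2+V,\qquad A=Q^2+22Q+96+4V .
\end{gathered}
\end{equation}
We will see that $A$ is the leading part of $\sR$ for large $n$. Let $\mathfrak B=\{VQ,\ V^2,\ V,\ Vc\,\partial_\rho\}$. The lemma applies in two settings.
\begin{itemize}
\item[(a)] The function $f$ is a formal series in $q^{-2}\mathbb C[[q]]$. The operators $A$ and $B\in\mathfrak B$ take values in $q^{-1}\mathbb C[[q]]/q^3\mathbb C[[q]]$, on which we use the norm $|\sum\gamma_iq^i|_n=\sum_{i=-1}^2\nu^{-i}|\gamma_i|$.
\item[(b)] The function $f$ is smooth on $[0,\infty)$. It is $O(\rho^{n+2})$ at $0$, and it is $O(e^{-4\rho})$ at infinity with all derivatives. The norm $|\cdot|_n=\|\cdot\|$ is that of $L^2(d\rho)$.
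\end{itemize}

\begin{lemma}\label{lem:est}
In both settings there are constants $n_*$ and $C$ such that, for all $n\ge n_*$ and all $f$,
\begin{equation}\label{eq:est}
\sum_{B\in\mathfrak B}|Bf|_n\le C|Af|_n .
\end{equation}
\end{lemma}

\begin{proof}
(a) We have
\[
c\,\partial_\rho V^i=-2iV^i-\frac{2i}{\nu}V^{i+1},\qquad
QV^i=-4i^2V^i+\Big(1-\frac{4i^2+2i}{\nu}\Big)V^{i+1}.
\]
Hence
\[
AV^i=p(i+2)V^i+\left(b(i+2)+O(n^{-2})\right)V^{i+1}+\left(1+O(n^{-2})\right)V^{i+2}.
\]
Because $p(0)=p(4)=0$, the operator $A$ induces a map from the span of $V^{-2},V^{-1},1,V$ to the span of $V^{-1},1,V,V^2$. As $n\to\infty$, its matrix tends to
\begin{equation}
\begin{pmatrix}6&24&0&0\\1&22&96&0\\0&1&22&24\\0&0&1&6\end{pmatrix},
\end{equation}
which has determinant $8208\ne0$. The operators in $\mathfrak B$ induce maps between the same spaces, with bounded matrices. This proves \eqref{eq:est}.

(b) Take $n\ge7$, so that $\nu\ge54$. The integrations by parts below have no boundary terms, and the constants implied by $\lesssim$ do not depend on $n$. Since $Q\ge0$ and $V\ge0$,
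\[
\|Qf\|^2+96\|f\|^2\le\langle Af,f\rangle,\qquad\text{so}\qquad\|Qf\|+\|f\|\lesssim\|Af\| .
\]
From $V''=(4+6q)V$ we get
\[
\mathrm{Re}\langle Qf,Vf\rangle=\int V|f'|^2+\Big(1-\frac3\nu\Big)V^2|f|^2-2V|f|^2 ,
\]
and therefore
\begin{equation}\label{eq:max}
\|Vf\|+\|V^{1/2}f'\|\lesssim\|Qf\|+\|f\|\lesssim\|Af\|.
\end{equation}
The definition of $A$ now gives $\|Q^2f\|\lesssim\|Af\|$. Applying the first inequality in \eqref{eq:max} to $Qf$, we find $\|VQf\|\lesssim\|Af\|$.

Next, from $(V^3)''=(36+42q)V^3$ we get
\[
\mathrm{Re}\langle VQf,V^2f\rangle=\int V^3|f'|^2+\Big(1-\frac{21}\nu\Big)V^4|f|^2-18V^3|f|^2 .
\]
Thus $\|V^2f\|+\|V^{3/2}f'\|\lesssim\|VQf\|+\|Vf\|\lesssim\|Af\|$. Finally, $c^2V^2=V^2+V^3/\nu\le V+2V^3$, which bounds $\|Vcf'\|$.
\end{proof}

\subsection{Case 1: timelike covectors}

By Lorentz invariance and scaling we may take $\xi=dt$. Then $\sE_\xi$ commutes with rotations, so it is enough to consider one mode \eqref{eq:mode}. With $a=2-n-2j$, formula \eqref{eq:E} gives
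\begin{equation}\label{eq:Eode}
\eta\sE_\xi\left(\tau^{2-n}Yw^j\right)=\tau^{2-n}Y\left[p(j)w^{j-1}+\beta w^j+(a+1)a(a-1)(a-2)w^{j+1}\right],
\end{equation}
where
\[
\beta=8j(3-j)(a-1)(a+2)+8j(2a+1)+6(a-1)(a-2).
\]
Again the coefficient of $\theta^4$ is $16(1-w)^2/w$, and that of $\theta^3$ vanishes at $w=1$. So, if $\eta\sE_\xi h\in\cQ$, the argument of Lemma \ref{lem:poly} shows that $H$ is a polynomial. Let $J$ be its degree and let $a=2-n-2J$.

If $a\le-2$, then $\eta\sE_\xi h$ contains a nonzero multiple of $\eta^{J+1}\tau^{a-2}Y$. This is impossible for a quadratic form.

If $a=-1$, then $(n,J)$ is $(3,0)$ or $(1,1)$, and $\beta$ is $36$ or $-4$. The term of $H$ of degree $J-1$, if present, has $a=1$ and does not contribute to $w^J$. So $\eta\sE_\xi h$ contains a nonzero multiple of $\eta^J\tau^{-1}Y$, which is again impossible.

Hence $a\ge0$ and $h\in\cQ$.

\begin{conclusion}\label{con:time}
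Theorem \ref{thm:lin}(i) holds for timelike $\xi$.
\end{conclusion}

\subsection{Case 2: null covectors}

We may assume that $X=v^0-v^3$. In this subsection only, we use the coordinates $X$, $z=(v^1,v^2)/X\in\mathbb R^2$ and $w=\eta/X^2\ge0$. They cover $\bar\cC$ except for the ray $X=0$, and
\begin{equation}
v=X\left(\tfrac12(w+|z|^2+1),\ z,\ \tfrac12(w+|z|^2-1)\right).
\end{equation}
Write $h=X^2f(z,w)$. If $h\in\cQ$, then $f$ is a polynomial.

Taking $\partial_\eta$ at fixed $X$ and $z$, we have $D=2X\partial_\eta$ and $\Box=0$. So $\sE_\xi=X^2\sR$, with $\sR$ given by \eqref{eq:R}. Formula \eqref{eq:Rpow} applies to $\varphi=X^{2-2j}f_j(z)$, for which $T\varphi=-X^{-2j}\Delta_zf_j$. Hence
\begin{equation}\label{eq:null}
\eta\sE_\xi h=X^2\left[w^{-1}p(\theta)-b(\theta)\Delta_z+w\Delta_z^2\right]f,\qquad\theta=w\partial_w .
\end{equation}
Assume from now on that $\eta\sE_\xi h\in\cQ$.

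\subsubsection{The Taylor coefficients at the light cone}

Let $f\sim\sum_jf_j(z)w^j$, with $f_{-1}=0$. For every $j\ge1$, the function
\begin{equation}\label{eq:nullrec}
p(j)f_j-b(j-1)\Delta_zf_{j-1}+\Delta_z^2f_{j-2}
\end{equation}
is a polynomial. The cases $j=1,2,3$ give, modulo polynomials,
\[
f_1\equiv\tfrac14\Delta_zf_0,\qquad f_2\equiv\tfrac3{64}\Delta_z^2f_0,\qquad f_3\equiv\tfrac{25}{768}\Delta_z^3f_0 .
\]
Since $p(4)=0$, the case $j=4$ is an obstruction. It reads $-\frac{19}{128}\Delta_z^4f_0\equiv0$.

Now $|f_0|\le C(1+|z|^2)^2$, so $f_0$ is a tempered distribution, and its Fourier transform is supported at the origin. Thus $f_0$ is a polynomial of degree at most four, and $f_1,f_2,f_3$ are polynomials too.

Smoothness of $h$ along the ray $X=0$ implies that $|z|^4f_0(z/|z|^2)$ is smooth at $z=0$. Each homogeneous part of this function must then be a polynomial. So the cubic part of $f_0$ is divisible by $|z|^2$, and its quartic part is a multiple of $|z|^4$. These are exactly the conditions for $X^2f_0$ to be the restriction of a quadratic form to the light cone. We subtract that form and may assume $f_0=0$.

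Then $h/\eta$ is smooth and 0-homogeneous on $\bar\cC$. So the polynomial $f_1$ is bounded, and hence constant. After subtracting a multiple of $\eta$, we have $f_1=0$.

Next, $h/\eta^2$ is smooth and homogeneous of degree $-2$. So the polynomial $f_2$ tends to zero at infinity, and it vanishes. The same argument gives $f_3=0$.

We have arranged that $h=\eta^4G$, with $G$ smooth on $\bar\cC$ and homogeneous of degree $-6$. By \eqref{eq:null}, the quadratic form $\eta\sE_\xi h$ is then divisible by $\eta^2$. Hence it is zero.

\subsubsection{The remainder}

Put $w=e^{-2\rho}$ and $F=w^{-2}f$. The equation $\sE_\xi h=0$ becomes
\begin{equation}
(Q^2+22Q+96+4V)F=0,\qquad V=-e^{-2\rho}\Delta_z,\quad Q=-\partial_\rho^2+V ,
\end{equation}
as one checks on powers of $w$.

At $X=1$ we have $F=w^2G$. Therefore $F$, and all its derivatives with respect to $\partial_\rho$ and $e^{-\rho}\partial_z$, are $O\big(w^2(1+w+|z|^2)^{-6}\big)$. We may thus multiply by $\bar F$ and integrate by parts over $(\rho,z)\in\mathbb R^3$. Both $Q$ and $V$ are symmetric and nonnegative, so $96\|F\|^2\le0$. Hence $F=0$.

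\begin{conclusion}\label{con:null}
Theorem \ref{thm:lin}(i) holds for null $\xi$.
\end{conclusion}

\subsection{Case 3: spacelike covectors}

We take $\xi=dx^3$, so that $X=y_3$. The principal part of $\sE_\xi$ now degenerates on a plane inside the cone. We say that $h$ has \emph{weight} $m$ if it depends on the azimuth $\phi$ about the $y_3$-axis through the factor $e^{im\phi}$. The operator $\sE_\xi$ preserves weights.

\subsubsection{Finite angular degree}

\begin{lemma}\label{lem:finite}
For all $m$ and $N$ there is an $N'$ with the following property. If $h\in\cH$ has weight $m$ and $\eta\sE_\xi h$ has angular degree at most $N$, then $h$ has angular degree at most $N'$.
\end{lemma}

\begin{proof}
On $\eta=1$ write $h=S^{-2}\sum_nf_n(\rho)Y_n^m$, where $Y_n^m$ are the orthonormal spherical harmonics. Multiplication by $y_3/|y|$ acts on the coefficients as the operator $\mu$ of \eqref{eq:mu}, with
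\[
a_n=\left(\frac{(n+1)^2-m^2}{4(n+1)^2-1}\right)^{1/2}=\frac12+O(n^{-2}).
\]
Also $\partial_{y_3}(|y|^nY_n^m)=d_n|y|^{n-1}Y_{n-1}^m$, where $d_n=(2n+1)a_{n-1}$.

By \eqref{eq:split} and the formulas in the Appendix, the coefficient of $Y_n^m$ in $\sE_\xi h$ is $(\mu^2W+\mu\kappa+\kappa')_n$, where
\begin{align}
W_n&=Af_n+4q\left[(n+1)Q-c\,\partial_\rho+13(n+2)+(n+2)(3n+2)q\right]f_n,\label{eq:W}\\
\kappa_{n-1}&=-4d_nq\left[Q+13+2(n+2)q\right]f_n,\label{eq:k1}\\
\kappa'_n&=4q\left[Q+1+3c\,\partial_\rho-(n+2)q\right]f_n+4d_{n+1}d_{n+2}\,q^2f_{n+2}.\label{eq:k2}
\end{align}
Here $A$ and $Q$ always carry the index of the function on which they act.

Recall that $q=V/\nu$ and $\nu\sim n^2$. So $W_n-Af_n$ and $\kappa_{n-1}$ are combinations of the $Bf_n$, $B\in\mathfrak B$, with coefficients $O(n^{-1})$. Likewise, $\kappa'_n$ is a combination of the $Bf_n$ and $Bf_{n+2}$ with coefficients $O(n^{-2})$. In either setting of Lemma \ref{lem:est}, and for $n$ large in terms of $m$, we can absorb the error in \eqref{eq:W} and get
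\begin{equation}\label{eq:Wcontrol}
\sum_{B\in\mathfrak B}|Bf_n|_n\le C|W_n|_n .
\end{equation}
The bounds \eqref{eq:kappa} follow. Fix such a large $n_0>N$, depending only on $m$ and $N$. We apply Lemma \ref{lem:rec} twice.

First use setting (a). Near the light cone, $h/|y|^2$ is a smooth function of $y/|y|$ and of $q=\eta/|y|^2$. So $f_n$ has a Taylor series in $q^{-2}\mathbb C[[q]]$, and each of its coefficients decreases rapidly in $n$. The norms of setting (a) satisfy the comparison required in Lemma \ref{lem:rec}. That lemma and \eqref{eq:Wcontrol} give $|Vf_n|_n=0$ for $n\ge n_0$. This means that $f_n=O(q^2)$, that is, $h_{(n)}=O(\eta^4)$.

The functions $f_n$ with $n\ge n_0$ now belong to setting (b). We check that $\|W_n\|$ decreases rapidly. Since $h$ is smooth on $\bar\cC$, each radial derivative of its harmonic coefficients decreases rapidly in $n$, uniformly on the ball $\{\tau=1,\ |y|\le1\}$. These coefficients vanish to at least fourth order at $y=0$ and at $\eta=0$. By Taylor's theorem, for $i\le4$ and every $s$,
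\[
|\partial_\rho^if_n|\le C_sn^{-s}\rho^{6-i}\quad(\rho\le1),\qquad
|\partial_\rho^if_n|\le C_sn^{-s}e^{-4\rho}\quad(\rho\ge1).
\]
By \eqref{eq:W}, $\|W_n\|$ decreases rapidly. Lemma \ref{lem:rec} and \eqref{eq:Wcontrol} now give $f_n=0$ for $n\ge n_0$.
\end{proof}

\subsubsection{The highest mode}

Let $h$ have weight $m$, and let $\eta\sE_\xi h\in\cQ$. By Lemma \ref{lem:finite}, $h$ has a finite angular degree $N$. Write $\eta\sR h_{(N)}=\tau^{-N}Y(y)G(w)$.

By \eqref{eq:split}, the component of degree $N+2$ of $\eta\sE_\xi h$ is $\tau^{-N}G(w)$ times the harmonic part of $y_3^2Y$. This harmonic part is nonzero, because $a_Na_{N+1}\ne0$. The component of degree $N+2$ of a quadratic form vanishes if $N\ge1$, and it is a polynomial in $y$ alone if $N=0$. In both cases $G$ is constant, so $h_{(N)}\in\cQ$ by Lemma \ref{lem:poly}.

Subtracting $h_{(N)}$ and repeating the argument, we get $h\in\cQ$. For a general $h$, we apply this to each weight separately.

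\begin{conclusion}
Theorem \ref{thm:lin}(i) holds for spacelike $\xi$.
\end{conclusion}

\subsection{Static multipoles}

We now prove Theorem \ref{thm:lin}(ii). The operator $\sE$ commutes with simultaneous rotations of $\vec x$ and $y$. It is therefore enough to treat an $h$ in the isotypic component of spin $J$ for this action.

\subsubsection{Finite angular degree}

Extend $h(\cdot,v)$ to a tempered distribution $\tilde h$ on $\mathbb R^3$ by a finite part: inside the unit ball, subtract from the test function its Taylor polynomial of degree $k-3$ at the origin. (Nothing is subtracted if $k\le2$.) This extension commutes with rotations and is smooth in $v$. Extend $\eta\sE h$ in the same way, with $k+2$ in place of $k$. That extension is quadratic in $v$.

The distribution $\eta\sE\tilde h$ differs from it by a finite sum of derivatives of the Dirac measure at $\vec x=0$, with coefficients in $\cH$. Hence the Fourier transform $\hat h$ of $\tilde h$ satisfies
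\begin{equation}
\eta\sE_\xi\hat h(\xi,\cdot)-\sum_{|\alpha|\le N_0}\xi^\alpha c_\alpha\in\cQ
\end{equation}
for some $N_0$ and some $c_\alpha\in\cH$. Moreover, $\hat h$ is smooth on $\{\xi\ne0\}\times\bar\cC$, since $\tilde h$ is the sum of a compactly supported distribution and a symbol.

The polynomial $\sum\xi^\alpha c_\alpha$ has spin $J$. By addition of angular momenta, the $c_\alpha$ have angular degree at most $J+N_0$. For $\xi$ on the third axis, $\hat h(\xi,\cdot)$ contains only the weights $|m|\le J$. So Lemma \ref{lem:finite} bounds its angular degree by a number $N'$ that depends only on $J$ and $N_0$. The same argument applies to all rotated copies of $h$, so the bound holds for every $\xi\ne0$.

For $n>N'$, the Fourier transform of $\tilde h_{(n)}$ is thus supported at the origin, and $\tilde h_{(n)}$ is a polynomial in $\vec x$. It decays at infinity, so it vanishes. Hence $h$ has a finite angular degree $N$, uniformly in $\vec x$.

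\subsubsection{The highest mode}

Write $\eta\sR h_{(N)}=\tau^{-N}G(\vec x,w;y)$, where $G$ is a harmonic polynomial of degree $N$ in $y$. Formula \eqref{eq:split} holds with $\xi$ replaced by $\nabla_{\vec x}$. So the component of degree $N+2$ of $\eta\sE h$ is $\tau^{-N}$ times the harmonic part of $(y\cdot\nabla_{\vec x})^2G$. As before, this harmonic part must be independent of $w$.

A polynomial in $y$ agrees with its harmonic part on the complex null vectors. Therefore
\begin{equation}
(\zeta\cdot\nabla_{\vec x})^2\,\partial_wG(\vec x,w;\zeta)=0\qquad\text{for all }\zeta\in\mathbb C^3\text{ with }\zeta\cdot\zeta=0 .
\end{equation}
Fix $\zeta\neq0$, and consider a plane that is parallel to $\mathrm{Re}\,\zeta$ and $\mathrm{Im}\,\zeta$ and misses the origin. On this plane, $\zeta\cdot\nabla_{\vec x}$ is a multiple of the Cauchy-Riemann operator. The function $\partial_wG$ and its first derivatives are smooth there and tend to zero at infinity. Applying Liouville's theorem twice, we get $\partial_wG(\vec x,w;\zeta)=0$ on the plane. By continuity this holds for all $\vec x\ne0$.

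A harmonic polynomial that vanishes on all complex null vectors is zero. Thus $G$ does not depend on $w$, and Lemma \ref{lem:poly} gives $h_{(N)}(\vec x,\cdot)\in\cQ$. We subtract this term and continue downwards in $N$.

\begin{conclusion}\label{con:static}
Theorem \ref{thm:lin}(ii) holds.
\end{conclusion}

\subsection{The nonlinear equation}

We can now prove Theorem \ref{thm:main}. Let
\[
\Pi h=\tfrac12(\vd_a\vd_bh)(\partial_t)\,v^av^b .
\]
This is a linear projection of $\cH$ onto $\cQ$. Put $g=\Pi L$ and $\psi_j=h_j-\Pi h_j$. Condition (A2) passes to $\Pi h_j$ and $\psi_j$. Suppose that some $\psi_j$ does not vanish identically on $\bar\cC$, and let $k$ be the smallest such index.

Fix $v\in\cC$. For large $r$, this vector is timelike for $L$, so \eqref{eq:vac} holds at $v$. By inspection, $\cW[L]$ is a sum of terms that are either linear in second $x$-derivatives or quadratic in first $x$-derivatives of $L$ and of its vertical derivatives. The coefficients of these terms are smooth functions of $v$ and of finitely many vertical derivatives of $L$.

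Insert \eqref{eq:exp}. An $x$-derivative acts either as $l_a\partial_u$, where $l=du$, or by costing one more power of $1/r$. The covector $l$ depends only on $\omega$; it is timelike if $\epsilon=0$ and null if $\epsilon=1$. Each coefficient in the expansion of $\cW[L]$ is thus a finite sum of products of derivatives of the $\Pi h_j$ and the $\psi_j$. We call $j$ the \emph{index} of such a factor. Each product contains exactly two $x$-derivatives.

The products that contain no $\psi_j$ add up to the corresponding coefficient of $\cW[g]$, which is quadratic in $v$ by \eqref{eq:WLor}. So at every order, the sum of the remaining products is quadratic in $v$.

\emph{Order $r^{-k}$.} The only remaining term is $\frac14\eta\sE_l\,\partial_u^2\psi_k$. Conclusions \ref{con:time} and \ref{con:null} give $\partial_u^2\psi_k\in\cQ$. Since $\Pi\psi_k=0$, we obtain $\partial_u^2\psi_k=0$. As $\psi_k$ is bounded for $u\to-\infty$, it does not depend on $u$.

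\emph{Order $r^{-k-2}$.} The terms with a single factor are
\begin{equation}\label{eq:lead}
\tfrac14\,r^{k+2}\,\eta\,\sE\left(r^{-k}\psi_k\right)
\end{equation}
and $u$-derivatives of expressions that are linear in $\psi_{k+1}$ and $\psi_{k+2}$. These expressions are bounded as $u\to-\infty$.

In a product of several factors, the indices are $(1,k)$, $(1,1,k)$, $(2,k)$ or $(1,k+1)$. In the first case one of the two $x$-derivatives acts as $\partial_u$, and in the other cases both do. If $\partial_u$ falls on $\psi_k$, the product vanishes. If it falls on a factor of index one, the product tends to zero as $u\to-\infty$, by (A2). Every other product has the form $\alpha\,\partial_u^2\gamma$, where $\alpha$ comes from $\psi_k$ or from a factor of index one. For such a product,
\[
\alpha\,\partial_u^2\gamma=\partial_u(\alpha\,\partial_u\gamma)-\partial_u\alpha\,\partial_u\gamma .
\]
The first term is the $u$-derivative of a bounded function, and the second tends to zero.

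Now average over $u\in[-2U,-U]$ and let $U\to\infty$. All terms except \eqref{eq:lead} disappear. A pointwise limit of quadratic forms is a quadratic form, so \eqref{eq:lead} is quadratic in $v$ on $\cC$, and by continuity on $\bar\cC$. Conclusion \ref{con:static} gives $\psi_k\in\cQ$. Hence $\psi_k=0$, contrary to the choice of $k$.

So all $h_k$ are quadratic on $\bar\cC$. It follows that $\cW[g]$ vanishes to all orders in $1/r$, and by \eqref{eq:WLor} so does the Ricci tensor of $g$.

Finally, suppose that the end is analytic at infinity. For fixed $(u,\omega)$, the function $L-g$ is analytic in $(1/r,v)$, and its Taylor series at $1/r=0$ vanishes for $v\in\cC$. It therefore vanishes on $[0,1/r_0)\times\mathcal U$. Thus $L=g$, and $g$ is Ricci-flat by \eqref{eq:WLor}. This completes the proof of Theorem \ref{thm:main}.

\section{Conclusion}

We have shown that proper, asymptotically flat vacuum solutions of Finsler gravity coincide with those of general relativity to all orders at infinity, and exactly when they are analytic there. In spherical symmetry, the analytic solutions are the Schwarzschild spacetimes (Corollary \ref{cor:JB}). The proof of the all-orders statement uses the field equation only up to terms that decay faster than every power of $1/r$. It therefore applies outside any kinetic gas that is confined to a bounded region of space.

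Smoothness on the light cone cannot be replaced by continuity in Theorem \ref{thm:lin}(ii). By \eqref{eq:split}, the function $h=\tau^2H(w)/r$, with $w=\eta/\tau^2$, solves $\sE h=0$ whenever $\sR(\tau^2H)=0$. The operator $\sR$ lowers the power of $1-w$ by at most two, and it sends $\tau^2(1-w)^j$ to
\[
4j(j-1)(4j^2+8j+7)\,\tau^{-2}(1-w)^{j-2}+\dots .
\]
So there is a two-dimensional space of solutions $H$ that are analytic on $(0,1]$. They are continuous at $w=0$, where the exponents are the roots $0$, $4$ and $2\pm\sqrt6/2$ of $p$. Only the multiples of the linearized Schwarzschild field $(\tau^2+|y|^2)/r$ are quadratic. The others are static, spherically symmetric Finslerian solutions of the linearized equation which fall off like $1/r$.

Our results leave three questions open. Without analyticity, we have not excluded deviations from general relativity that vanish faster than every power of $1/r$. We have not treated ends whose limit at infinity is a non-quadratic flat Finsler spacetime. Finally, our Birkhoff theorem uses the behaviour at infinity, whereas that of \cite{VPC} is local; we do not claim a local version. Within the asymptotically flat class studied here, a Finslerian correction of power-law size to the field of a compact object requires giving up smoothness on the light cones.

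\appendix

\section{The linearized operator and its radial parts}

For $L=\eta+h$ one has, to first order in $h$,
\[
G^a=\tfrac14(X\vd^ah-\partial^ah),\qquad
\Ric=\tfrac12(XD-\Box)h-\tfrac14X^2Th,\qquad
P_a=\tfrac14X\vd_aTh .
\]
Using $[T,X]=2D$ and $[D,X]=\Box$, we find
\begin{align*}
T\,\Ric&=\left(D^2-\Box T-\tfrac12XDT-\tfrac14X^2T^2\right)h,\\
2\eta^{ab}\left(\vd_b\nabla P_a+P_{a|b}\right)&=\left(\tfrac32XDT+\tfrac12X^2T^2\right)h .
\end{align*}
Adding these and $-6\,\Ric/\eta$ gives $\frac14\sE h$, with $\sE$ as in \eqref{eq:E}.

Formula \eqref{eq:split} uses $D^2=4X^2\partial_\eta^2-4X\delta\partial_\eta+\delta^2-2|\xi|^2\partial_\eta$.

Formulas \eqref{eq:Rpow}, \eqref{eq:Rode} and \eqref{eq:Eode} follow from
\[
T(\eta^j\varphi)=4j(d+j+1)\eta^{j-1}\varphi+\eta^jT\varphi ,
\]
which holds for $\varphi$ homogeneous of degree $d$, and from $T(\tau^aY)=a(a-1)\tau^{a-2}Y$. For \eqref{eq:Eode} one also uses $D(\eta^j\tau^aY)=(2j\eta^{j-1}\tau^{a+1}+a\eta^j\tau^{a-1})Y$.

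It remains to derive \eqref{eq:W}--\eqref{eq:k2}. Consider a function of homogeneity $d$ and of angular degree $n$. On $\eta=1$, the operators $T$ and $2\partial_\eta$ act on its radial part as
\[
d(d+2)-\partial_\rho^2-2c\,\partial_\rho+n(n+1)q
\qquad\text{and}\qquad
d-c\,\partial_\rho+nq .
\]
Write the radial part as $S^{-2}f$, and put $e=c\,\partial_\rho$ and $\sigma=(n+2)q$. Since $c^2=1+q$, $c'=-q$ and $q'=-2cq$, the two operators act on $f$ as
\[
T_d=d(d+2)+Q+2e,\qquad \Lambda_d=d+2-e+\sigma .
\]
Hence
\[
T_2+2\Lambda_2-3=Q+13+2\sigma,\qquad T_2-\Lambda_2-3=Q+1+3e-\sigma .
\]
The operator $\delta$ lowers the angular degree by one and multiplies the radial part by $d_n/S$, while $X=S\mu$. Together with \eqref{eq:split}, this gives \eqref{eq:k1} and \eqref{eq:k2}.

Finally, $\sR$ acts on $f$ as
\begin{align*}
&T_0T_2+4\Lambda_0T_2+4\Lambda_0\Lambda_2+6T_2-12\Lambda_2\\
&\qquad=Q^2+22Q+96+2[Q,e]+4\sigma Q+4[\sigma,e]+44\sigma+4\sigma^2 .
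\end{align*}
The commutators are
\[
[Q,e]=2q(V-Q)-2qe+2(1+q)V,\qquad[\sigma,e]=2(1+q)\sigma .
\]
Inserting them gives \eqref{eq:W}.

\end{document}
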